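\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\I}{\mathsf I}
\newcommand{\bP}{\bar P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{Gaussian Multiple and Random Access Channels: Finite-Blocklength Limits to Within a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the message sizes achievable on the $K$-transmitter Gaussian multiple access channel (MAC), under average-error and maximal-power constraints, to within a number of nats that does not grow with the blocklength $n$. The result holds for every $K$ and every fixed error probability $\epsilon$, and one constant serves the entire boundary of the region. It reveals a fourth-order term: for $\epsilon<1/2$, the transmitters together convey less than a single transmitter with their total power by an explicit multiple of $\sqrt{\log n}$ nats. The method also gives a converse for the Gaussian random access channel (RAC) with identical encoders, which shows that the rateless code of Yavas, Kostina, and Effros is optimal up to $O(1)$ nats.
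\end{abstract}

\section{Introduction}
When several devices send short packets to one receiver, the capacity region overstates what they can convey. For one transmitter with power $P$ in unit Gaussian noise, the shortfall is known up to a constant. The converse of Polyanskiy \emph{et al.}~\cite{ppv} and the achievability bound of Tan and Tomamichel~\cite{tt} give
\begin{equation}\label{eq:p2p}
\log M^*=nC(P)-\sqrt{nV(P)}\,Q^{-1}(\epsilon)+\tfrac12\log n+O(1),
\end{equation}
where $C(P)=\frac12\log(1+P)$ and $V(P)=\frac{P(P+2)}{2(1+P)^2}$. We obtain the same precision for the Gaussian MAC and RAC.

MolavianJazi and Laneman~\cite{ml} and Scarlett \emph{et al.}~\cite{smg} prove second-order inner bounds for the Gaussian MAC. Their dispersion contains a cross term, caused by the inner products between codewords of different transmitters. Yavas, Kostina, and Effros~\cite{yke} sharpen the bound for spherical codebooks by the term $\frac12\log n+O(1)$, for any $K$. They reach the same performance on the RAC, where the number of active transmitters is unknown. Bao \emph{et al.}~\cite{bxy} study further refinements on the achievability side.

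Converses are harder, because discarding badly decoded message tuples makes the inputs dependent. Building on Ahlswede's wringing method~\cite{ahl}, Fong and Tan~\cite{ft} and Kosut~\cite{kosut} bound the second-order term by $O(\sqrt{n\log n})$ and $O(\sqrt n)$, respectively. For two transmitters, Tan finds the exact second-order region at the corner points~\cite{tan1} and in the relative interior of the sum-rate face~\cite{tan2}. On that face, he shows that varying the power split over time reduces the dispersion. These results describe the neighborhood of a fixed boundary point to within $o(\sqrt n)$ nats.

We prove achievability and converse bounds that agree to within $O(1)$ nats, for every $K$ and $\epsilon$. The agreement is uniform in the message sizes, so it also covers the transitions between faces of the capacity region. At this precision, the maximal sum rate has a term of order $\sqrt{\log n}$ with no counterpart in \eqref{eq:p2p}, and we compute its coefficient for arbitrary powers. For the RAC, we show that the bound of \cite{yke}, including its cross term, can be improved only in its $O(1)$ term.

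Section~\ref{sec:not} fixes notation. Sections~\ref{sec:mac} and~\ref{sec:rac} state and discuss the results for the MAC and the RAC. Sections~\ref{sec:pf1}--\ref{sec:pf3} prove them, and Section~\ref{sec:conc} concludes. Four supporting lemmas are proved in the appendices.

\section{Notation}\label{sec:not}
Logarithms are natural, $[K]=\{1,\dots,K\}$, and $x^+=\max\{x,0\}$. For $S\subseteq[K]$, we write $P_S$, $X_S$, $\Sigma_S$, and so on for sums over $i\in S$. For message sizes, $M_S=\prod_{i\in S}M_i$. The total power is $\bP=P_{[K]}$. Vectors in $\R^{2^K-1}$ are indexed by the nonempty sets $S$ and compared entrywise.

The Euclidean, operator, Frobenius, and $L^p$ norms are $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_p$. We write $Z\sim\mc N(0,\I_n)$, $G_{\ms V}\sim\mc N(0,\ms V)$, and $\Phi=1-Q$ for the standard normal distribution function. As in \cite{yke}, $Q_{\rm inv}(\ms V,\epsilon)=\{a:\PP[G_{\ms V}\le a]\ge1-\epsilon\}$. A random vector $X$ is \emph{$z$-subgaussian} if $\|\langle v,X\rangle\|_r\le z\sqrt r\,|v|$ for all $v$ and all $r\ge1$.

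The letters $L$ and $c$ denote large and small positive constants that may change from line to line. They, and the constants in $O(\cdot)$, depend only on $K$, the powers, and the error level. They never depend on $n$, the message sizes, or the code. In all proofs, $n$ is large.

\section{Matching Bounds for the Gaussian MAC}\label{sec:mac}
\subsection{The Achievable Region}
\begin{definition}
A MAC code with blocklength $n$ and sizes $M=(M_1,\dots,M_K)$ assigns to each of the $M_i$ messages of transmitter $i$ a codeword $x_i\in\R^n$ with $|x_i|^2\le nP_i$. The messages are independent and uniform. The decoder observes $x_{[K]}+Z$ and must recover all of them. The infimum of the average error probability is $\epsilon^*(n,M)$.
\end{definition}

A \emph{profile} is a tuple $\Sigma=(\Sigma_1,\dots,\Sigma_K)$ of positive semidefinite $n\times n$ matrices with $\tr\Sigma_i\le nP_i$. It is \emph{full} if all these trace constraints are tight, and \emph{white} if $\Sigma_i=P_i\I$ for all $i$. Let $\mc D_n$ be the set of profiles with $\Sigma_{[K]}=\bP\I$; these are full. With $\ms A_S=(\I+\Sigma_S)^{-1}$, define $C_S(\Sigma)=\frac12\log\det(\I+\Sigma_S)$ and $\ms V(\Sigma)=\ms V^{\rm cr}+\ms V^{Z}$, where
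\begin{align}
\ms V^{\rm cr}_{S,S'}&=\frac1n\sum_{i<j;\ i,j\in S\cap S'}\tr(\Sigma_i\ms A_S\Sigma_j\ms A_{S'}),\\
\ms V^{Z}_{S,S'}&=\frac1n\tr(\ms A_S\ms A_{S'}\Sigma_{S\cap S'})+\frac1{2n}\tr\big((\I-\ms A_S)(\I-\ms A_{S'})\big).
\end{align}
The normal approximation to $\epsilon^*$ is
\begin{equation}\label{eq:eG}
\epsilon_{\rm G}(n,M)=1-\max_{\Sigma\in\mc D_n}\PP\big[G_{\ms V(\Sigma)}\le a(\Sigma)\big],\qquad
a_S(\Sigma)=\frac{C_S(\Sigma)+\frac12\log n-\log M_S}{\sqrt n}.
\end{equation}

\begin{theorem}\label{thm:mac}
Fix $K$, powers $P_i>0$, and $\epsilon_0<1$. There is a constant $L$ such that, for all $n$ and all $M$ with $\min\{\epsilon^*,\epsilon_{\rm G}\}\le\epsilon_0$,
\begin{equation}\label{eq:main}
|\epsilon^*(n,M)-\epsilon_{\rm G}(n,M)|\le L/\sqrt n .
\end{equation}
Consequently, for each $\epsilon\in(0,1)$ there is a constant $L'$ such that, for large $n$, a code with error probability at most $\epsilon$ exists if
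\begin{equation}\label{eq:region}
(\log M_S)_S\in\bigcup_{\Sigma\in\mc D_n}\Big\{(C_S(\Sigma))_S-\sqrt n\,Q_{\rm inv}(\ms V(\Sigma),\epsilon)\Big\}+\big(\tfrac12\log n-L'\big)\mathbf 1,
\end{equation}
and only if \eqref{eq:region} holds with $+L'$ in place of $-L'$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:pf1}.
\end{IEEEproof}

\subsection{The Fourth-order Term of the Sum Rate}
Let $M^*_{\rm sum}$ be the largest $M_{[K]}$ among codes with error probability at most $\epsilon$, and let $\alpha_i=P_i/\bP$.

\begin{theorem}\label{thm:sum}
For $0<\epsilon<1/2$,
\begin{equation}\label{eq:sum}
\log M^*_{\rm sum}=nC(\bP)-\sqrt{nV(\bP)}\,Q^{-1}(\epsilon)+\frac12\log n-\frac{Q^{-1}(\epsilon)}{1+\bP}\sum_{i=1}^K\sqrt{\alpha_i(1-\alpha_i)}\,\sqrt{\log n}+O(1).
\end{equation}
For $1/2\le\epsilon<1$, with $V_{\rm w}=V(\bP)+\sum_{i<j}P_iP_j/(1+\bP)^2$,
\begin{equation}\label{eq:sum2}
\log M^*_{\rm sum}=nC(\bP)-\sqrt{nV_{\rm w}}\,Q^{-1}(\epsilon)+\tfrac12\log n+O(1).
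\end{equation}
If the powers are equal, both expansions are attained with equal message sizes.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:pf2}.
\end{IEEEproof}

Some comments on these theorems follow.
\begin{enumerate}
\item The white profile in \eqref{eq:region} gives the inner bound of \cite[Th.~2 and~3]{yke}. For $K=2$, the two matrices commute, so a profile is a time-varying power split. The idea of optimizing that split is Tan's~\cite{tan2}, and it builds on the coded time sharing of \cite{smg}.

\item The last term of \eqref{eq:sum} comes from a trade-off. Time division removes the cross term but makes every rate constraint tight. The transmitters must leak enough energy into each other's slots to move the constraints $S\ne[K]$ a distance of $\sqrt{\log n}$ standard deviations away. This leakage restores a small cross term.

\item The converse shows that the inner products between the codewords of \emph{any} good code obey a central limit theorem with error $O(n^{-1/2})$, once each codebook is cut into suitable cells. The output of a good code is close to Gaussian, as observed for one transmitter in \cite{pv}. We pass this property from the sum to each summand, in the spirit of Cram\'er's decomposition theorem. That theorem is only weakly stable in general~\cite{bcg}, so we compare moments of polynomials instead of distributions. Rectangular subcodes and log-determinant deficits also appear in \cite{tan1}, and our choice of an extremal rectangle is in the tradition of \cite{ahl,kosut}.
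\end{enumerate}

\section{A Matching Converse for the Gaussian RAC}\label{sec:rac}
We use the model of \cite[Def.~3]{yke}. All transmitters share one codebook of size $M$, which may depend on common randomness. The first $n_k$ symbols of each codeword have energy at most $n_kP$, and feedback only tells the transmitters when to stop. When $k\in[K]$ transmitters are active, the receiver must output their messages, in any order, at time $n_k$ with error probability at most $\epsilon_k$.

\begin{theorem}\label{thm:rac}
Fix $k$, $P>0$, and $\epsilon_k\in(0,1)$. Every RAC code satisfies
\begin{equation}\label{eq:rac}
k\log M\le n_kC(kP)-\sqrt{n_k\Big(V(kP)+\frac{k(k-1)P^2}{2(1+kP)^2}\Big)}\,Q^{-1}(\epsilon_k)+\frac12\log n_k+O(1).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:pf3}.
\end{IEEEproof}

The code of \cite[Th.~4]{yke} attains \eqref{eq:rac} for all $k\in[K]$ simultaneously. Not knowing the number of active transmitters therefore costs only $O(1)$ nats. In contrast, \eqref{eq:sum} shows that sharing a codebook costs order $\sqrt n$ nats when $k\ge2$ and $\epsilon_k<1/2$.

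\section{Proof of Theorem~\ref{thm:mac}}\label{sec:pf1}
\subsection{Supporting Lemmas}
The first lemma cuts any codebook into concentrated cells whose labels are cheap to reveal. It is a form of entropy-constrained quantization~\cite{clg}.

\begin{lemma}\label{lem:cell}
Let $\eta=1/(8+8\bP)$. There is a constant $b\ge\bP$ such that, for every $\eta'\in(0,\eta]$, every codebook has a partition with the following properties. Let $e^{-d}$, $m$, and $\Sigma$ be the relative size, mean, and covariance of the cell containing a uniform codeword $x$, and let $X=x-m$.
\begin{enumerate}
\item In each cell, $\|\Sigma\|\le b$, the vector $X$ is $b$-subgaussian, and $\PP[|X^T\ms BX-\tr\ms B\Sigma|>u\|\ms B\|_F]\le 6e^{-cu}$ for all $\ms B$ and $u$. Here $c$ may depend on $\eta'$.
\item For every positive semidefinite $\Gamma$ and every $u\ge0$, we have $\PP[d>2\eta|m|^2+\eta'\|\Sigma-\Gamma\|_F^2+u]\le e^{-u}$.
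\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cell}.
\end{IEEEproof}

For $S\subseteq[K]$, define
\[
\sigma_S=nC(P_S)+\tfrac12\log n-\log M_S,\qquad D_S=D\big(\mc N(0,\I+\Sigma_S)\,\|\,\mc N(0,(1+P_S)\I)\big),
\]
and let $\pi_S=\sqrt{D_S}$ and $\ms B_S=\ms A_S-\I/(1+P_S)$. For a full profile, $\sqrt n\,a_S=\sigma_S-D_S$. The function $D_S$ is convex. On profiles of bounded operator norm, diagonalizing $\Sigma_S$ shows that $\pi_S$, $\|\Sigma_S-P_S\I\|_F$, and $\|\ms B_S\|_F$ are comparable and at most $L\sqrt n$. On such profiles, $\pi_S$, $D_S/\sqrt n$, and $\sqrt n\,\ms V(\Sigma)$ are $L$-Lipschitz in the Frobenius norm.

If neither of $S,T$ contains the other, strict concavity of $C$ gives, for a constant $c_1>0$,
\begin{equation}\label{eq:submod}
\sigma_S+\sigma_T\ge\sigma_{S\cup T}+\sigma_{S\cap T}+c_1n .
\end{equation}
Suppose also that $\Sigma$ is full and $\Sigma_i=P_i\I$ for $i\notin T$. Jensen's inequality for $x\mapsto C(P_{S\setminus T}/(1+x))$ gives $D_S\le D_{S\cap T}$, so
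\begin{equation}\label{eq:ext}
\sigma_S-D_S\ge(\sigma_{S\cap T}-D_{S\cap T})+\sigma_{S\cup T}-\sigma_T+c_1n .
\end{equation}

Write the inputs as $x_i=m_i+X_i$ with fixed vectors $m_i$, and let $Y_S=x_S+Z$. Let $\imath_S$ be the logarithm of the ratio of the $\mc N(x_S,\I)$ density to the $\mc N(m_S,\I+\Sigma_S)$ density at $Y_S$. Expanding the quadratic form gives
\begin{equation}\label{eq:i}
\imath_S=nC(P_S)-D_S+\sum_{i\in S}\Big(\frac{|X_i|^2-nP_i}{2(1+P_S)}+\frac{X_i^T\ms B_SX_i-\tr\ms B_S\Sigma_i}2\Big)+\sqrt n\,W_S,
\end{equation}
where $W=W^{\rm cr}+W^Z$ and
\[
\sqrt n\,W^{\rm cr}_S=\sum_{i<j;\ i,j\in S}\langle X_i,\ms A_SX_j\rangle,\qquad
\sqrt n\,W^Z_S=\langle X_S,\ms A_SZ\rangle-\tfrac12\big(Z^T(\I-\ms A_S)Z-\tr(\I-\ms A_S)\big).
\]

The \emph{Appell tensors} $\mc A_k(X)$ of a random vector $X$ are the symmetric tensors in the formal series
\[
e^{\langle\theta,X\rangle}/\E e^{\langle\theta,X\rangle}=\sum_{k\ge0}\langle\mc A_k(X),\theta^{\otimes k}\rangle/k! .
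\]
The Hermite tensors are $\mc H_k(Z)=\mc A_k(Z)$. For a random symmetric $k$-tensor $F$, let $[F]_p$ be the least number such that $\|\langle\ms T,F\rangle\|_p\le[F]_p\|\langle\ms T,\mc H_k(Z)\rangle\|_p$ for all tensors $\ms T$. We call $X$ \emph{$z$-dominated} if $[\mc A_k(X)]_{\sqrt n}\le z^kk!$ for all $k\ge1$.

For later use with the RAC, the converse allows the decoder to output a list of at most $K!$ message tuples. A \emph{subcode} keeps a subset of each codebook and the same decoder.

\begin{lemma}\label{lem:dom}
Fix $\lambda_0\ge1$ and let $\lambda=\lambda_0/\sqrt n$. A code with success probability $s_0\ge1-\epsilon_0$ has a subcode, of sizes $M'$, with success probability at least $s_0+\lambda\log(M_{[K]}/M'_{[K]})-1/n$ and the following property. Whenever $i\in S$, the uniform distribution on any subset of relative size $e^{-d}$ of its $i$th codebook is $L(1+(\sigma_S^++d)/\sqrt n)$-dominated.
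\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dom}.
\end{IEEEproof}

Call a profile \emph{admissible} if $\|\Sigma_i\|\le b$ for all $i$, $D_{[K]}\le n^{2/3}$, and $D_S\le\sigma_S+n^{2/3}$ for all $S$. For a small constant $\delta\le c_1/4$, let
\[
\mc C=\{[K]\}\cup\{S\ne\emptyset:\sigma_S\le\delta n\}.
\]
If an admissible profile exists, then $\mc C$ is a chain by \eqref{eq:submod}. The matrix $(P_{S\cap S'})$ is positive definite on a chain. Hence the $\mc C\times\mc C$ block of $\ms V^Z$ is at least $c\I$ for the white profile. For an admissible profile, this block differs from the white one by $O(\sqrt\delta)$. We fix $\delta$ so that it too is at least $c\I$.

The other coordinates may be degenerate, so we smooth them. Let $\zeta_S=0$ for $S\in\mc C$. Let the remaining $\zeta_S$ be independent, with density $\chi(u)$ proportional to $e^{-1/(1-u^2)}$ on $(-1,1)$. Put
\[
\Psi(\ms V,a)=\PP[G_{\ms V}+\zeta\le a].
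\]
If $\|\ms V\|\le L$ and the $\mc C\times\mc C$ block of $\ms V$ is at least $c\I$, then the derivatives in $a$ satisfy, for each multi-index $\beta$,
\begin{equation}\label{eq:der}
|\partial^\beta\partial_S\Psi|\le L_\beta\sqrt{\partial_S\Psi}.
\end{equation}
In particular, all derivatives are bounded. To see this, regress the other coordinates of $G_{\ms V}$ on those in $\mc C$. Then $G_{\ms V}+\zeta$ is a mixture of translates of a density $f$ that is a Gaussian density times factors $\chi$ of linear forms. Since $|\chi^{(k)}|\le L_k\sqrt\chi$, we have $|\partial^\beta f(x)|^2\le L_\beta f(x)e^{-c|x|^2}$. For each translate, $\partial_S\Psi$ and $\partial^\beta\partial_S\Psi$ integrate $f$ and $\partial^\beta f$ over the same face of an orthant. The Cauchy--Schwarz inequality gives \eqref{eq:der}.

\begin{lemma}\label{lem:clt}
Let $\Sigma$ be admissible, and let $\omega,z_1,\dots,z_K\in[2,\log^2n]$. Let $X_i=\tilde X_i+e_i$, where $e_i$ is a function of $\tilde X_i$ with $|e_i|\le\omega$. Assume that the $\tilde X_i$ are independent, centered, $\omega$-subgaussian, and $z_i$-dominated, and that $\E|\tilde X_i^T\ms B\tilde X_i-\tr\ms B\Sigma_i|\le\omega\|\ms B\|_F$ for all $\ms B$. Then, with $\gamma_S=n^{-1/2}\max_{i\in S}z_i^L$, for all $a$,
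\[
\Psi(\ms V(\Sigma),a-\gamma)-\frac{\omega^L}{\sqrt n}\le\PP[\zeta-W\le a]\le\Psi(\ms V(\Sigma),a+\gamma)+\frac{\omega^L}{\sqrt n}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:clt}.
\end{IEEEproof}

The last lemma absorbs the remaining error terms by changing the profile. Let $\ell_S=\pi_S$ for $S\in\mc C$ and $\ell_S=\sqrt n$ otherwise. Let $\rho_i=\min\{\pi_S:i\in S\in\mc C\}$ and $\rho(S)=\max_{i\in S}\rho_i$.

\begin{lemma}\label{lem:imp}
Let $\Sigma$ be admissible and $1\le\omega\le\log^2n$. There is an admissible $\Sigma'\in\mc D_n$ such that, with primes marking its quantities,
\[
\Psi\Big(\ms V,\Big(\frac{\sigma_S-D_S+\omega\ell_S+\frac14\rho(S)^2}{\sqrt n}\Big)_S\Big)\le
\Psi\Big(\ms V',\Big(\frac{\sigma_S-D'_S-\omega\ell'_S}{\sqrt n}\Big)_S\Big)+\frac{L\omega^2}{\sqrt n}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:imp}.
\end{IEEEproof}

\subsection{The Converse}\label{sec:conv}
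We show that a code with success probability at least $1-\epsilon_0$ succeeds with probability at most $1-\epsilon_{\rm G}+L/\sqrt n$. Under the hypothesis of the theorem, other codes satisfy this bound trivially.

\textbf{Step 1: Passing to a subcode.} On $\mc D_n$ we have $\ms V_{S,S}\ge P_S/(1+\bP)^2$. So there is a constant $\lambda_0\ge1$ such that shrinking the sizes from $M$ to $M'$ lowers $\epsilon_{\rm G}$ by at most $\lambda\log(M_{[K]}/M'_{[K]})$. It therefore suffices to treat the subcode of Lemma~\ref{lem:dom}. From now on, $M$ and $\sigma$ refer to this subcode. This only increases $\sigma$, so the domination property is preserved.

\textbf{Step 2: Removing slack transmitters.} Let $T$ be a maximal set with $\sigma_T\le\sqrt n\log n$. If $T=\emptyset$, the white profile gives $\epsilon_{\rm G}\le1/n$. Otherwise, fix the best messages outside $T$, and suppose that the converse holds for the resulting code for $T$. We may assume that the optimal profile for $T$ has Gaussian success probability at least $n^{-1/2}$, so that it is admissible. Extend it by $\Sigma_i=P_i\I$ for $i\notin T$. Every $S\not\subseteq T$ then has $a_S\ge\log n$: by maximality if $S\supset T$, and by \eqref{eq:ext} otherwise. These constraints fail with probability $O(1/n)$, so the converse for $[K]$ follows. We may thus assume $\sigma_{[K]}\le\sqrt n\log n$.

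\textbf{Step 3: Revealing the cells.} Partition each codebook by Lemma~\ref{lem:cell}. Choose $\eta'$ so small that $\eta'\|\Sigma_S-P_S\I\|_F^2\le D_S/(4K)$ whenever all $\|\Sigma_i\|\le b$. Let $d_i,m_i,\Sigma_i$ describe the cell of $x_i$. The cells of different transmitters are independent, and $\Sigma$ is a random profile.

For $i\in S$, condition on the other cells and take for $\Gamma$ the positive part of $P_S\I-\Sigma_{S\setminus\{i\}}$. Projection onto the positive semidefinite cone is a contraction, so $\|\Sigma_i-\Gamma\|_F\le\|\Sigma_S-P_S\I\|_F$. Lemma~\ref{lem:cell} and a union bound give
\begin{equation}\label{eq:d}
d_i\le2\eta|m_i|^2+\rho_i^2/(4K)+\omega_0\qquad(i\in[K]),
\end{equation}
where $\omega_0\ge0$ is a function of the cells with $\PP[\omega_0>u]\le Le^{-u}$.

Given the cells, let $j_i$ be the least positive integer such that
\[
|\langle m_i,X_i\rangle|\le j_i|m_i|\quad\text{and}\quad|X_i^T\ms B_SX_i-\tr\ms B_S\Sigma_i|\le j_i\|\ms B_S\|_F\ \text{ for all }S.
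\]
Let $q_i$ be the conditional probability of the observed value of $j_i$, and set $\omega=L(\omega_0+\sum_i(j_i-\log q_i))$. Lemma~\ref{lem:cell} and the bound $\PP[j_i\le u,\,q_i<e^{-u}]\le ue^{-u}$ show that $\PP[\omega>u]\le Le^{-cu}$.

Apply Han's bound~\cite{han}, which is \eqref{eq:han} below with $f=1$, to each product of cells. The success probability is at most
\[
\PP\big[\imath_S\ge\log M_S-d_S-\tfrac12\log n\ \text{ for all }S\big]+L/\sqrt n .
\]
The power constraint gives $|X_i|^2-nP_i\le-|m_i|^2+2j_i|m_i|$. By \eqref{eq:i} and \eqref{eq:d}, the event above implies $\zeta-W\le\tau$, where
\begin{equation}\label{eq:tau}
\sqrt n\,\tau_S=\sigma_S-D_S+\tfrac14\rho(S)^2+L\omega\ell_S+L\omega^2-c\sum_{i\in S}|m_i|^2 .
\end{equation}

\textbf{Step 4: Normal approximation.} Given the cells, subgaussianity gives $\|W_S\|_r\le Lr$ for all $r\ge1$. At a cost of $O(1/n)$, we may therefore keep only the outcomes with $\omega\le L\log n$ and $\tau\ge-L\log n\,\mathbf 1$. For these, \eqref{eq:tau} with $S=[K]$ gives $D_{[K]}+\sum_i|m_i|^2\le L\sqrt n\log n$. Hence $\rho(S)^2$ and $d_i$ are also at most $L\sqrt n\log n$. By \eqref{eq:tau} for the other sets, $\Sigma$ is admissible.

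Condition also on $j_1,\dots,j_K$. The $X_i$ remain independent. They satisfy the hypotheses of Lemma~\ref{lem:clt}, with $e_i$ the conditional mean and, by Lemma~\ref{lem:dom},
\[
z_i=L\Big(1+\big(\min_{S\ni i}\sigma_S^++d_i\big)/\sqrt n\Big)\le L\log n .
\]
We now remove the shift $\gamma$. If $S\notin\mc C$, or if $D_S+\sum_{i\in S}|m_i|^2\ge\sqrt n$, then $\sqrt n\gamma_S\le n^{1/4}\le\ell_S+\sum_{i\in S}|m_i|$. This is absorbed by changing the constants in \eqref{eq:tau}. Otherwise, $d_S\le L\sqrt n$ and $z_i\le L(1+\tau_S^+)$ for $i\in S$. Since $\partial_S\Psi\le Le^{-c\tau_S^2}$ along the shift, it changes $\Psi$ by $O(n^{-1/2})$. The conditional probability thus satisfies
\begin{equation}\label{eq:cond}
\PP[\zeta-W\le\tau]\le\Psi(\ms V(\Sigma),\tau)+\omega^L/\sqrt n .
\end{equation}
By Lemma~\ref{lem:imp} and $|\zeta_S|\le1$, the right-hand side is at most $1-\epsilon_{\rm G}+\omega^L/\sqrt n$, for a larger $L$. All moments of $\omega$ are bounded, so averaging completes the converse.

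\subsection{Achievability}
We may assume $1-\epsilon_{\rm G}\ge n^{-1/2}$, so that the optimal profile in \eqref{eq:eG} is admissible. Apply Lemma~\ref{lem:imp} with a large constant $\omega$. This gives an admissible $\Sigma\in\mc D_n$ with
\begin{equation}\label{eq:ach0}
\Psi\big(\ms V(\Sigma),a(\Sigma)-\omega\ell/\sqrt n\big)\ge1-\epsilon_{\rm G}-L/\sqrt n .
\end{equation}

\textbf{Step 1: The ensemble.} Let $G_i=\Sigma_i^{1/2}U_i$ with independent $U_i\sim\mc N(0,\I)$. Let $\mc E_i$ be the event that $|U_i|^2$ and $|G_i|^2$ are within $L\sqrt n$ of their means and that $|G_i^T\ms B_SG_i-\tr\ms B_S\Sigma_i|\le L\|\ms B_S\|_F$ for all $S$. It is symmetric and has probability at least $1/2$. Let $\tilde X_i$ be $G_i$ conditioned on $\mc E_i$, and draw the codewords as $X_i=\sqrt{nP_i}\,\tilde X_i/|\tilde X_i|$.

The rescaling factor is $1+O(n^{-1/2})$, and $|\tr\ms B_S\Sigma_i|\le L\sqrt n\,\pi_S$. So \eqref{eq:i}, with $m_i=0$, gives $\imath_S\ge C_S(\Sigma)-L\pi_S+\sqrt n\,W_S$, with $L$ independent of $\omega$. Lemma~\ref{lem:clt} applies with bounded parameters; domination follows from rules (R2) and (R3) in Appendix~\ref{app:dom}. With $r_S=\log M_S-\frac12\log n$, we obtain from \eqref{eq:ach0}
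\begin{equation}\label{eq:ach1}
\PP[\imath_S\ge r_S\text{ for all }S]\ge1-\epsilon_{\rm G}-L/\sqrt n .
\end{equation}

\textbf{Step 2: Pairwise errors.} We use the following anti-concentration bound. Let $F$ be a vector of $k$ quadratic polynomials of a standard Gaussian vector, with Hessians of bounded operator norm and $\Cov F\succeq cn\I$. Diagonalization gives $|\E e^{\mathrm i\langle u,F\rangle}|\le e^{-cn|u|^2}$ for $|u|\le1$. Esseen's inequality~\cite{esseen} bounds the probability of a unit cube by a constant times the integral of this modulus over $|u|\le1$. Hence
\begin{equation}\label{eq:anti}
\PP[F\in\text{any unit cube}]\le Ln^{-k/2}.
\end{equation}

Let $g_S=\PP[|Y_S-\bar X_S|\le|Z|\mid X_1,\dots,X_K,Z]$, where the $\bar X_i$ are independent copies of the codewords. Write $y=Y_S$ and $y'=\ms A_Sy$. By Chebyshev's inequality in $Z$, we have $|y|\le L\sqrt n$ and $y'^T\Sigma_Sy'\ge cn$ except with probability $O(1/n)$. We claim that, for such $y$,
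\begin{equation}\label{eq:g}
g_S\le Ln^{-1/2}e^{-\imath_S}.
\end{equation}
Given any direction of $U_i$ that occurs in $\mc E_i$, the shell $\big||G_i|^2-nP_i\big|\le1$ has conditional probability at least $c/\sqrt n$, by the form of the chi-squared density. On these shells, normalizing the $G_i$ changes $|y-G_S|^2$ by $O(1)$. Therefore
\[
g_S\le Ln^{|S|/2}\,\PP\big[\jmath\ge\imath_S-L,\ \big||G_i|^2-nP_i\big|\le1\text{ for }i\in S\big].
\]
Here $e^{\jmath}$ is the density of the posterior law of $(U_i)_{i\in S}$, given that $G_S$ plus unit Gaussian noise equals $y$, with respect to the prior. So $\jmath$ is $-\frac12|y-G_S|^2$ plus a function of $y$.

The posterior is Gaussian with covariance between $\I/(1+\bP)$ and $\I$, and under it $G_i$ has mean $\Sigma_iy'$. Consider $u_0|y-G_S|^2+\sum_iu_i|G_i|^2$. Using the diagonal blocks of its Hessian and its gradient at the mean, its posterior variance is at least
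\[
c\sum_{i\in S}\Big((u_0+u_i)^2\|\Sigma_i\|_F^2+\big|\Sigma_i^{1/2}\big((u_0+u_i)\Sigma_i-u_0(\I+\Sigma_i)\big)y'\big|^2\Big)\ge cn|u|^2 .
\]
The last inequality uses $\|\Sigma_i\|_F^2\ge nP_i^2$ and $\sum_i|\Sigma_i^{1/2}(\I+\Sigma_i)y'|^2\ge y'^T\Sigma_Sy'$. Change to the posterior measure, cut the range of $\jmath$ into unit intervals, and apply \eqref{eq:anti} with $k=|S|+1$. This proves \eqref{eq:g}.

\textbf{Step 3: The union bound.} The random-coding union bound \cite[Rem.~1]{yke} gives a code with error probability at most $\E\min\{1,\sum_SM_Sg_S\}$. By \eqref{eq:ach1} and \eqref{eq:g}, this is at most
\[
\epsilon_{\rm G}+L/\sqrt n+L\sum_S\E\big[e^{r_S-\imath_S}1\{\imath_S\ge r_S\}\big].
\]
Given the codewords, $\imath_S$ is quadratic in $Z$ with variance at least $\frac12\|\I-\ms A_S\|_F^2\ge cn$. So each expectation is $O(n^{-1/2})$ by \eqref{eq:anti}. This proves \eqref{eq:main}.

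Finally, Gaussian isoperimetry gives $\Phi^{-1}(\PP[G_{\ms V}\le a+t\mathbf 1])\ge\Phi^{-1}(\PP[G_{\ms V}\le a])+t/\max_S\ms V_{S,S}^{1/2}$ for $t\ge0$. With $t=L'/\sqrt n$, this turns \eqref{eq:main} into \eqref{eq:region}.

\section{Proof of Theorem~\ref{thm:sum}}\label{sec:pf2}
The case $K=1$ is \eqref{eq:p2p}. Let $K\ge2$, $T=[K]$, $V=V(\bP)$, and $\psi(x)=\sqrt{x(1-x)}$. The next lemma tells the transmitters how much energy to exchange.

\begin{lemma}\label{lem:cut}
There are weights $w_{ij}=w_{ji}\ge0$ whose cuts $w(S)=\sum_{i\in S,j\notin S}w_{ij}$ satisfy $w(S)\ge\psi(\alpha_S)$ for all $S$, with equality when $|S|=1$.
\end{lemma}
\begin{IEEEproof}
For $K=2$, take $w_{12}=\psi(\alpha_1)$. For $K>2$, merge transmitters $1$ and $2$, of shares $x$ and $y$, and use induction. Give transmitter $1$ the fraction
\[
t=\frac{\psi(x)-\psi(y)+\psi(x+y)}{2\psi(x+y)}
\]
of each edge at the merged vertex, and give transmitter $2$ the rest. Set $w_{12}=\frac12(\psi(x)+\psi(y)-\psi(x+y))$. Subadditivity and symmetry of $\psi$ give $t\in[0,1]$ and $w_{12}\ge0$. The singleton cuts are exact, and cuts that do not separate $1$ from $2$ are unchanged.

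For the remaining cuts, it suffices to show that
\[
h(s):=\psi(s+x)-t\psi(s+x+y)-(1-t)\psi(s)\le w_{12}\qquad(0\le s\le1-x-y).
\]
Equality holds at both endpoints. Also,
\[
h'(s)=t\int_{s+x}^{s+x+y}|\psi''|-(1-t)\int_s^{s+x}|\psi''| .
\]
Since $|\psi''|=\psi^{-3}/4$ is log-convex, the ratio of the first integral to the second increases with $s$. So $h'$ can change sign only from negative to positive, and $h$ is largest at an endpoint.
\end{IEEEproof}

\textbf{Step 1: The covariance.} For $\Sigma\in\mc D_n$, let $v=\frac1n\sum_{i<j}\tr\Sigma_i\Sigma_j$ and $v(S)=\frac1n\tr\Sigma_S\Sigma_{S^c}\le v$. Then
\begin{equation}\label{eq:vt}
\ms V_{T,T}=V+v/(1+\bP)^2\le V_{\rm w},
\end{equation}
because $2nv=n\bP^2-\sum_i\|\Sigma_i\|_F^2$ and $\|\Sigma_i\|_F^2\ge nP_i^2$. By Theorem~\ref{thm:mac}, every code with error probability at most $\epsilon$ has a profile with
\begin{equation}\label{eq:at}
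a_T\ge\ms V_{T,T}^{1/2}\,Q^{-1}(\epsilon)-L/\sqrt n .
\end{equation}
For $\epsilon\ge1/2$, this gives the converse in \eqref{eq:sum2}. The white profile attains \eqref{eq:sum2} with $\log M_i$ proportional to $\alpha_i$, since then $a_S\ge c\sqrt n$ for $S\ne T$.

Now let $\epsilon<1/2$. The eigenvalues $x$ of $\Sigma_S$ lie in $[0,\bP]$, their average is $P_S$, and the average of $x(\bP-x)$ is $v(S)$. A smooth function of $x$ differs from its chord by $O(x(\bP-x))$. Hence $\ms V^Z_{S,S}$ and $\ms V^Z_{S,T}$ equal $\alpha_SV+O(v)$, and $\|\ms A_S-\I+\Sigma_S/(1+\bP)\|_F\le L\sqrt{nv}$. Also $\|\Sigma_i\Sigma_j\|_F\le\bP\sqrt{nv}$ for $i\ne j$, so $\ms V^{\rm cr}=O(\sqrt v)$. For $G=G_{\ms V(\Sigma)}$ we can thus write
\begin{equation}\label{eq:reg}
G_S=(\alpha_S+O(\sqrt v))G_T+G'_S,\qquad\Var G'_S=V\psi(\alpha_S)^2+O(\sqrt v),
\end{equation}
where $G_S$ now denotes a coordinate of $G$ and $G'_S$ is independent of $G_T$.

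Put $u_n=\sqrt{V\log n/n}$ and $v_n=2(1+\bP)u_n\sum_i\psi(\alpha_i)$. If $v=v_n+O(n^{-1/2})$, then \eqref{eq:vt} gives
\begin{equation}\label{eq:tay}
\sqrt{n\ms V_{T,T}}=\sqrt{nV}+\frac{\sum_i\psi(\alpha_i)}{1+\bP}\sqrt{\log n}+O(1).
\end{equation}

\textbf{Step 2: Achievability.} Give transmitter $i$ a slot of $\lfloor\alpha_in\rfloor$ coordinates at power $\bP$, and spread its remaining energy evenly over the leftover coordinates. Then, for each $j\ne i$, move energy $2n(1+\bP)u_nw_{ij}/\bP$ of transmitter $i$ evenly from its own slot to slot $j$. Since $w$ is symmetric, the resulting diagonal profile lies in $\mc D_n$. Using $C'(0)-C'(\bP)=\bP/(2+2\bP)$, we find
\[
C_S(\Sigma)=n\alpha_SC(\bP)+nu_nw(S)+O(\log n),\qquad v=v_n+O(\log n/n).
\]
Take $M_i=\lceil e^{\alpha_iR}\rceil$ with $R=nC(\bP)+O(\sqrt n)$. By Lemma~\ref{lem:cut}, $a_S\ge\alpha_Sa_T+\psi(\alpha_S)\sqrt{V\log n}-n^{-1/3}$. So \eqref{eq:reg} gives, for $S\ne T$,
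\[
\PP[G_T\le a_T,\ G_S>a_S]\le Q\big(\sqrt{\log n}-n^{-1/5}\big)\le L/\sqrt n .
\]
Hence $\epsilon_{\rm G}\le Q(a_T/\ms V_{T,T}^{1/2})+L/\sqrt n$. Theorem~\ref{thm:mac} and \eqref{eq:tay} give the lower bound in \eqref{eq:sum}.

\textbf{Step 3: Converse.} Take a code attaining $M^*_{\rm sum}$. By Step 2, $a_T\le\sqrt V\,Q^{-1}(\epsilon)+Lu_n$. By Theorem~\ref{thm:mac}, some $\Sigma\in\mc D_n$ satisfies, for each $S\ne T$,
\[
\Phi\big(a_T/\ms V_{T,T}^{1/2}\big)-\PP[G_T\le a_T,\ G_S>a_S]\ge1-\epsilon-L/\sqrt n .
\]
Since $Q^{-1}(\epsilon)>0$, it follows that $a_T>0$, that $v\le Lu_n$, and that the subtracted probability is at most $Lu_n$. By \eqref{eq:reg}, that probability is at least $\PP[-1\le G_T\le0]\,\PP[G'_S>a_S+2]$. Therefore
\[
a_S\ge\psi(\alpha_S)\sqrt{V\log n}-L .
\]
On the other hand,
\[
C(x)+C(\bP-x)-C(\bP)=C\Big(\frac{x(\bP-x)}{1+\bP}\Big)\le\frac{x(\bP-x)}{2(1+\bP)}.
\]
Summing over the eigenvalues of $\Sigma_S$ gives $a_S+a_{S^c}\le\sqrt n\,v(S)/(2+2\bP)+L$. So $v(S)\ge4(1+\bP)u_n\psi(\alpha_S)-L/\sqrt n$, and
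\[
v=\tfrac12\sum_iv(\{i\})\ge v_n-L/\sqrt n .
\]
Now \eqref{eq:at} and \eqref{eq:tay} give the upper bound in \eqref{eq:sum}.

\section{Proof of Theorem~\ref{thm:rac}}\label{sec:pf3}
Write $K,n,\epsilon$ for $k,n_k,\epsilon_k$. Fix the best value of the common randomness and ignore errors due to early stopping. We obtain a MAC code with identical codebooks and lists of size at most $K!$. The converse of Section~\ref{sec:conv} covers such codes, so \eqref{eq:at} holds. This proves \eqref{eq:rac} for $\epsilon\ge1/2$, and it gives $\sigma_{[K]}\ge-L\sqrt n$ for every $\epsilon$.

Let $\epsilon<1/2$. We may assume $|\sigma_{[K]}|\le L\sqrt n$, as otherwise there is nothing to prove. We show that the cells are nearly white.

Repeat Appendix~\ref{app:dom} for $S=[K]$, but in its Step 3 maximize only over boxes with $K$ equal sides. Deleting one codeword does not help, so the mean of $s$ over the tuples containing it is at least $\bar s-\lambda$. The function $s$ is symmetric and the codebook is exponentially large, so every section of $s$ has mean at least $1-\epsilon-2\lambda$. Take $\delta_0$ small and delete the same exceptional codewords from each side. Every section of $g$ then has mean at least $\frac12+c$.

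This replaces the use of \eqref{eq:disc} in Step 4 there. Let $g'$ and $F'$ be obtained from $g$ and $F$ by resampling $x_i$. Since $\min\{g,g'\}\ge g+g'-1$,
\[
2c\,\E|f_i(x_i)-f_i(x_i')|^p\le\E\big[\min\{g,g'\}|F-F'|^p\big]\le2^p\,\E[g|F|^p].
\]
So \eqref{eq:add} holds, and hence so do \eqref{eq:comp} and the conclusion of Lemma~\ref{lem:dom}. (Here $[K]$ has the smallest $\sigma_S$ among nonempty sets.)

Let $\bar m$ and $\bar\Sigma$ be the mean and covariance of the remaining codebook. For degrees $1$ and $2$, \eqref{eq:comp} bounds the tensors
\[
x-\bar m,\qquad K\bar m,\qquad(x-\bar m)^{\otimes2}-\bar\Sigma,\qquad K(\bar\Sigma-P\I)+K^2\bar m^{\otimes2}.
\]
Take $p=L\sqrt n+d_i$. The mean of a function over the cell of $x_i$ is at most $e$ times its $L^p$ norm. Also $\|\langle\ms B,\mc H_2(Z)\rangle\|_p\le L(\sqrt p\|\ms B\|_F+p\|\ms B\|)$. Hence $|\bar m|^2+|m_i-\bar m|^2\le Lp$ and
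\[
|\tr\ms B(\Sigma_i-P\I)|\le L\big(\sqrt p\,\|\ms B\|_F+p\|\ms B\|\big).
\]
The choice $\ms B=\Sigma_i-P\I$ gives $\|\Sigma_i-P\I\|_F^2\le L(\sqrt n+d_i)$.

Now follow Steps 3 and 4 of Section~\ref{sec:conv}, and put $y=D_{[K]}+\sum_i|m_i|^2$. By \eqref{eq:d}, $\|\Sigma_i-P\I\|_F^2\le L(\sqrt n+y)$. When $\sum_{i<j}\tr\Sigma_i\Sigma_j$ is expanded around the white profile, the linear term is $(K-1)P\tr(\Sigma_{[K]}-KP\I)=O(\sqrt{ny})$. Since also $\|\ms B_{[K]}\|_F\le L\sqrt y$,
\[
\ms V_{[K],[K]}=V_{\rm w}+O\big((1+\sqrt y)/\sqrt n\big).
\]
By \eqref{eq:tau}, $\sqrt n\,\tau_{[K]}\le\sigma_{[K]}-cy+L\omega^2$. Keep only this constraint in \eqref{eq:cond}. The term $-cy$ absorbs the change of variance up to $O(1)$ nats, so the right-hand side of \eqref{eq:cond} is at most $\Phi(\sigma_{[K]}/\sqrt{nV_{\rm w}})+\omega^L/\sqrt n$. We average, and return to the original size $M$ as in Step 1 there. This proves \eqref{eq:rac}.

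\section{Concluding Remarks}\label{sec:conc}
At fixed error probability, the Gaussian MAC and RAC are now characterized with the precision of \eqref{eq:p2p}. Normalized Gaussian codebooks with suitably chosen covariances are optimal up to $O(1)$ nats along the whole boundary of the MAC region. For $\epsilon<1/2$, separate encoding costs order $\sqrt{\log n}$ nats of sum rate, and a shared codebook costs order $\sqrt n$.

The constants in our bounds are not optimized, and the $O(1)$ term remains unknown. For $K\ge3$, \eqref{eq:eG} optimizes over $n\times n$ matrices that need not commute. Diagonal profiles suffice for the maximal sum rate, but we have not shown that they suffice for every rate tuple.

\appendices
\section{Proof of Lemma~\ref{lem:cell}}\label{app:cell}
For a subset $\mc U$ of the codebook with mean $m$ and covariance $\Sigma$, let
\begin{align*}
\varphi(\mc U)&=\eta|m|^2-\tfrac{\eta'}2\log\det(\I+\Sigma),\\
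\Delta(\mc U;m_0,\Gamma)&=\eta|m-m_0|^2+\eta'D\big(\mc N(m,\I+\Sigma)\,\|\,\mc N(m_0,\I+\Gamma)\big).
\end{align*}
If $\mc U$ is split into parts $\mc U_j$ of relative sizes $q_j$, then
\begin{equation}\label{eq:breg}
\sum_jq_j\varphi(\mc U_j)-\varphi(\mc U)=\min_{m_0,\Gamma}\sum_jq_j\Delta(\mc U_j;m_0,\Gamma),
\end{equation}
and the minimum is attained at $(m,\Sigma)$. Indeed, matching the first two moments minimizes both the mean squared distance and the Gaussian cross-entropy. Choose the partition that maximizes $\E[\varphi(\text{cell})-d]$.

Splitting off a subset of relative size $q$ from a cell does not help. The binary entropy of $q$ is at most $q\log(e/q)$, so \eqref{eq:breg} gives $\Delta(\text{subset};m,\Sigma)\le\log(e/q)$. The mean $m'$ of the subset therefore satisfies $|m'-m|^2\le\eta^{-1}\log(e/q)$. Taking the subsets $\{\langle v,X\rangle\ge u\}$ gives the subgaussian bound and $\|\Sigma\|\le b$, with $b$ independent of $\eta'$.

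The relative entropy is convex in the covariance $\Sigma'$ of the subset, and it is at least $c\|\Sigma'-\Sigma\|_F^2$ when $\|\Sigma'-\Sigma\|_F\le1$. Hence $\|\Sigma'-\Sigma\|_F\le L\log(e/q)$. The mean of $X^T\ms BX-\tr\ms B\Sigma$ on the subset is then at most $L\|\ms B\|_F\log(e/q)$ in absolute value. Taking level sets of this function proves the first property.

For the second, let $\mc U$ be the union of the cells with $d>\Delta(\text{cell};0,\Gamma)+u$. Merging them does not help, so \eqref{eq:breg} gives
\[
\E[d\mid\mc U]+\log\PP[\mc U]\le\E[\Delta(\text{cell};0,\Gamma)\mid\mc U].
\]
Thus $\PP[\mc U]\le e^{-u}$. The Hessian of $-\frac12\log\det(\I+\cdot)$ is at most $\frac12$ on the positive semidefinite cone, so $\Delta(\text{cell};0,\Gamma)\le2\eta|m|^2+\eta'\|\Sigma-\Gamma\|_F^2$.

\section{Proof of Lemma~\ref{lem:dom}}\label{app:dom}
\textbf{Step 1: Three rules.}

(R1) \emph{If $F,F'$ are independent symmetric tensors, possibly deterministic, then $[\sym(F\otimes F')]_p\le[F]_p[F']_p$.} By Fubini's theorem, we may replace $F$ and $F'$, one at a time, by $\mc H_j(Z)$ and $\mc H_{k-j}(Z')$. For symmetric $\ms T$, consider the $L^p$-valued homogeneous polynomial
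\[
(u,v)\mapsto\sum_j\binom kju^jv^{k-j}\langle\ms T,\mc H_j(Z)\otimes\mc H_{k-j}(Z')\rangle .
\]
On the unit circle it equals $\langle\ms T,\mc H_k(uZ+vZ')\rangle$, whose norm is $\|\langle\ms T,\mc H_k(Z)\rangle\|_p$. By Banach's theorem~\cite{banach}, a symmetric multilinear map on a Euclidean space has the same norm as its diagonal. So each $\langle\ms T,\mc H_j(Z)\otimes\mc H_{k-j}(Z')\rangle$ has at most this norm.

(R2) \emph{If $X,X'$ are independent and $z$-dominated, then $X+X'$ is $2z$-dominated, and $\ms JX$ is $\|\ms J\|z$-dominated.} The first claim follows from (R1), since the series multiply. For the second, let $\|\ms J\|=1$. Then $\ms J^{\otimes k}\mc H_k(Z)$ is the conditional expectation of $\mc H_k(\ms JZ+(\I-\ms J\ms J^T)^{1/2}Z')$ given $Z$, and Jensen's inequality applies.

(R3) \emph{If $[\mc A_k(X)]_p\le z^kk!$ for all $k$, and $X'$ is $X$ conditioned on an event of probability at least $e^{-p}$, then $[\mc A_k(X')]_p\le(Lz)^kk!$.} Conditioning multiplies $L^p$ norms by at most $e$. The new series is the old one divided by its conditional mean $\mu(\theta)$. Expand $1/\mu=\sum_j(1-\mu)^j$ and apply (R1).

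\textbf{Step 2: An extremal box.} A \emph{box} $\mc B$ is a product of subsets of the message sets. Let $\PP_{\mc B}$ refer to messages uniform on $\mc B$, and let $N_S$ be the product of its side lengths in $S$. Let $\imath_S^\nu$ be defined like $\imath_S$, with reference density $\nu$. For $f\ge0$,
\begin{equation}\label{eq:han}
\E_{\mc B}\big[f(Y_S)1\{\text{success},\ \imath_S^\nu\le t\}\big]\le\frac{K!\,e^t}{N_S}\int f\nu .
\end{equation}
To see this, fix the messages outside $S$, bound the channel density by $e^t\nu$, and note that each output is decoded to at most $K!$ tuples.

Let $\mc E$ be an event that implies success, with $\PP[\mc E]$ at least a positive constant. Let $s$ be its conditional probability given the messages. Choose $\mc B$ to maximize $\PP_{\mc B}[\mc E]+\lambda\log N_{[K]}$, and put $\bar s=\PP_{\mc B}[\mc E]\ge\PP[\mc E]$. Then $\log(M_{[K]}/N_{[K]})\le\sqrt n$. Deleting one message does not help, so each \emph{section} of $s$, obtained by fixing one message, has mean at least $\bar s-\lambda$.

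A sub-box $\mc B'$ of relative size $q$ satisfies $\E_{\mc B}[(s-\bar s)1_{\mc B'}]\le\lambda q\log(1/q)\le\lambda$. Its complement is a disjoint union of $K$ boxes, so this expectation is also at least $-K\lambda$. Hence, for complex functions $\phi_i$ of the individual messages with $|\phi_i|\le1$,
\begin{equation}\label{eq:disc}
\Big|\E_{\mc B}\Big[(s-\bar s)\prod_i\phi_i\Big]\Big|\le L\lambda .
\end{equation}
Grothendieck's inequality~\cite{pisier} states that such a bound for products $\phi_i\phi_j$ extends, up to an absolute factor, to inner products of functions with values in the unit ball of a Hilbert space. So $|\E_{\mc B}[(s-\bar s)\langle x_i,x_j\rangle]|\le L\sqrt n$.

Let $m_i=\E_{\mc B}x_i$ and $\nu=\mc N(y_0,(1+P_S)\I)$ with $y_0\in\{0,m_S\}$. Then $\imath_S^\nu-nC(P_S)$ equals $(|x_S-y_0|^2-nP_S)/(2+2P_S)$ plus a noise term of $L^1$ norm $O(\sqrt n)$. Therefore
\[
-\sigma_S-L\sqrt n\le\E_{\mc B}[\imath^\nu_S-nC(P_S)\mid\mc E]\le\frac{|m_S-y_0|^2-\sum_{i\in S}|m_i|^2}{2(1+P_S)}+L\sqrt n,
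\]
where the lower bound follows by integrating \eqref{eq:han} with $f=1$. Put $p_S=\sqrt n+\sigma_S^+$. The choice $y_0=m_S$ gives $\sum_{i\in S}|m_i|^2\le Lp_S$. The choice $y_0=0$, for which we write $\imath_S^0$, then bounds the conditional mean by $Lp_S$.

Apply this with $\mc E=\{\text{success},\ \imath_S^0>nC(P_S)+L_0p_S\}$. It shows that for each $\delta_0>0$ there is $L_0$ such that \emph{every} code satisfies
\begin{equation}\label{eq:tight}
\PP[\text{success},\ \imath_S^0>nC(P_S)+L_0p_S]\le\delta_0 .
\end{equation}

\textbf{Step 3: The subcode.} Now take the extremal box for $\mc E=\{\text{success}\}$. Call a message \emph{exceptional} if, for some $S$, the event $\{\text{success},\ \imath^0_S>nC(P_S)+3L_0p_S\}$ has conditional probability above $\delta_0$ given that message. For each side and each $S$, these messages form a fraction at most $e^{-\sqrt n}$. Otherwise they would define a subcode, with $p_S$ at most tripled, that violates \eqref{eq:tight}. Delete them. All averages of bounded functions change by $O(e^{-\sqrt n})$, so the resulting subcode has the claimed success probability. Expectations now refer to it.

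Fix $S$. Let $\mc G=\{\text{success},\ \imath_S^0\le nC(P_S)+3L_0p_S\}$, and let $g$ be its conditional probability given the messages. Put $\beta=(1-\epsilon_0)/2$ and $\delta_1=\beta^2/(24K)$. For small $\delta_0$, every section of $g$ has mean at least $\beta$, and \eqref{eq:disc} holds for $g$ with right-hand side $\delta_1$. By \eqref{eq:han}, for $p\ge p_S$ and any $f$,
\begin{equation}\label{eq:out}
\|f(Y_S)1_{\mc G}\|_p\le L\big\|f\big(\sqrt{1+P_S}\,Z\big)\big\|_p .
\end{equation}

\textbf{Step 4: Additive functions.} We claim that every real $F=\sum_if_i(x_i)$ satisfies, for all $p\ge1$,
\begin{equation}\label{eq:add}
|\E F|+\sum_i\|f_i-\E f_i\|_p\le L\big(\E[g|F|^p]\big)^{1/p}.
\end{equation}
By scaling, assume $\E[g|F|^p]\le1$, so that $\E[g|F|]\le1$. Let $\hat f_i(t)=\E e^{\mathrm itf_i}$. For $|t|\le\delta_1$, \eqref{eq:disc} gives $\bar s\,|\prod_i\hat f_i(t)-1|\le3\delta_1$, so $1-|\hat f_i(t)|^2\le6\delta_1/\beta$. For an independent copy $f_i'$, the truncation inequality gives
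\[
\PP[|f_i-f_i'|>2/\delta_1]\le\frac1{\delta_1}\int_{-\delta_1}^{\delta_1}(1-|\hat f_i|^2)\le\frac\beta{2K}.
\]
So there are numbers $t_i$ with $\PP[|f_i-t_i|>2/\delta_1]\le\beta/(2K)$. In each section through $x_i$, the event that $|f_j-t_j|\le2/\delta_1$ for all $j\ne i$ has $g$-weight at least $\beta/2$. Hence
\[
\frac\beta2\,\E\Big[\Big(\Big(\Big|f_i+\sum_{j\ne i}t_j\Big|-\frac{2K}{\delta_1}\Big)^+\Big)^p\Big]\le1,
\]
which bounds $\|f_i-\E f_i\|_p$. Finally, $\beta|\E F|\le\E[g|F|]+\E|F-\E F|$.

\textbf{Step 5: Induction on the degree.} The series $e^{\langle\theta,Y_S\rangle-(1+P_S)|\theta|^2/2}$ is a product of $N=|S|+2$ independent series. These are the Appell series of the $x_i$, $i\in S$, that of $Z$, and its own expectation, whose tensors we call $\mc R_k$. Fix $p\ge p_S$. Let $r_k$ be the largest value of $[\,\cdot\,]_p/k!$ among the degree-$k$ tensors of these factors, with $r_0=1$.

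By \eqref{eq:out}, the degree-$k$ tensor of the product, multiplied by $1_{\mc G}$, has $[\,\cdot\,]_p\le L(1+\bP)^{k/2}$. This tensor is $\sum_i\mc A_k(x_i)+\mc R_k+\mc H_k(Z)$ plus products of tensors of lower degree. Bound those products by (R1), and apply \eqref{eq:add} to $F=\langle\ms T,\sum_i\mc A_k(x_i)+\mc R_k\rangle$. Since $\E\mc A_k(x_i)=0$, we get
\[
r_k\le L\Big((1+\bP)^{k/2}+\sum_{k_1+\dots+k_N=k;\ \text{all }k_j<k}r_{k_1}\cdots r_{k_N}\Big).
\]
For small $t>0$, the sums $y_m=\sum_{k=1}^mr_kt^k$ thus obey $y_m\le L_1(t+y_{m-1}^2)$ as long as $y_{m-1}\le1$. If $t$ is a small enough constant, induction gives $y_m\le2L_1t\le1$ for all $m$. Therefore
\begin{equation}\label{eq:comp}
[\mc A_k(x_i)]_p\le L^kk!,\qquad[\mc R_k]_p\le L^kk!\qquad(i\in S,\ k\ge1,\ p\ge p_S).
\end{equation}

For a subset of relative size $e^{-d}$, apply (R3) with $p=p_S+d$. Gaussian hypercontractivity~\cite{janson} gives $\|\langle\ms T,\mc H_k(Z)\rangle\|_p\le(2p/\sqrt n)^{k/2}\|\langle\ms T,\mc H_k(Z)\rangle\|_{\sqrt n}$, and the lemma follows.

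\section{Proof of Lemma~\ref{lem:clt}}\label{app:clt}
In Steps 1 and 2, $X$ and $X'$ are independent, centered, $z$-subgaussian, and $z$-dominated, with $z\ge2$. The symbol $\lesssim$ hides a factor $(zk)^{Lk}$.

\textbf{Step 1: Polynomials of $X$.} Let $\ms T$ be a symmetric $k$-linear map into a Euclidean space, and let $\|\ms T\|$ be its supremum over unit vectors. Then
\begin{align}
\big\||\ms T(\mc A_k(X))|\big\|_2&\lesssim\sum_{j=0}^kn^{j/4}\beta_j,\label{eq:chaos}\\
\beta_j:=\E\sup_{|v|\le1}\big|\ms T(v^{\otimes j}\otimes\mc H_{k-j}(Z))\big|&\lesssim\min\big\{\|\ms T\|_F,\ n^{(k-j)/2}\|\ms T\|\big\}.\label{eq:beta}
\end{align}
The first bound in \eqref{eq:beta} follows from the orthogonality of Hermite polynomials. The second follows from $\mc H_m(x)=\E(x+\mathrm iZ')^{\otimes m}$.

Domination extends to vector-valued $\ms T$ by projecting onto a Gaussian direction and averaging. For \eqref{eq:chaos}, it thus suffices to bound the $L^{\sqrt n}$ norm of $|\ms T(\mc H_k(Z))|$. The set on which each supremum is at most $2(k+1)\beta_j$ has Gaussian measure at least $1/2$. Write $Z=x+v$, with $x$ a nearest point of this set. Gaussian concentration gives $\||v|^j\|_{\sqrt n}\lesssim n^{j/4}$. Now use $\mc H_k(x+v)=\sum_j\binom kj\sym(v^{\otimes j}\otimes\mc H_{k-j}(x))$.

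\textbf{Step 2: Cumulants.} The cumulant tensors of $X$ are $\kappa_k=\E[X\otimes\mc A_{k-1}(X)]$. We show that, for $k\ge3$,
\begin{equation}\label{eq:cum}
n^{-k/2}\|\langle\kappa_k,X'^{\otimes k}\rangle\|_2\lesssim n^{-\max\{1/2,\,(k-2)/8\}}.
\end{equation}

\emph{The case $k\ge5$.} Take a function $w$ of $X'$ with $\|w\|_2=1$, and let $\ms T=\E[wX'^{\otimes k}]$. Subgaussianity gives $\|\ms T\|\lesssim1$ and $\|\ms T\|_F^2\le\|\langle X',X''\rangle\|_{2k}^k\lesssim n^{k/2}$, where $X''$ is an independent copy of $X'$. View $\ms T$ as an $\R^n$-valued $(k-1)$-linear map. Then $\langle\kappa_k,\ms T\rangle=\E\langle X,\ms T(\mc A_{k-1}(X))\rangle$, and Step 1 gives
\[
n^{-k/2}|\langle\kappa_k,\ms T\rangle|\lesssim\sum_{j=0}^{k-1}n^{-\max\{k-2-j,\,j\}/4}\lesssim n^{-\lceil(k-2)/2\rceil/4}.
\]
This implies \eqref{eq:cum} by duality.

\emph{The case $k=3$.} Let $\ms K_1,\dots,\ms K_n$ be the matrix slices of $\kappa_3$. Put $\ms N=\sum_l\ms K_l^2$ and $u^4=\tr\ms N^2$. Then $\|\kappa_3\|\lesssim1$ and $\|\kappa_3\|_F^2=\tr\ms N\le\sqrt n\,u^2$. Wick's formula gives $\E\tr(\sum_lZ_l\ms K_l)^4\le3u^4$. So $\beta_1\le2u$ for $\kappa_3$ viewed as a bilinear map. By symmetry, $\ms N_{lm}=\langle\ms K_l,\ms K_m\rangle$, and hence
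\[
u^4=\E\langle\ms NX,\kappa_3(\mc A_2(X))\rangle\lesssim u^2\big(n^{1/4}u+n^{1/2}\big).
\]
Thus $u\lesssim n^{1/4}$ and $\|\kappa_3\|_F\lesssim\sqrt n$. The same holds for the cumulant $\kappa_3'$ of $X'$. With $\Gamma=\Cov X'$,
\[
\langle\kappa_3,X'^{\otimes3}\rangle=\langle\kappa_3,\ \mc A_3(X')+3X'\otimes\Gamma+\kappa_3'\rangle .
\]
Each term has $L^2$ norm $\lesssim n$, the first by Step 1 and the others by the Cauchy--Schwarz inequality.

\emph{The case $k=4$.} We have $\|\kappa_4\|\lesssim1$, and Step 1 gives
\[
\|\kappa_4\|_F^2=\E\langle X,\kappa_4(\mc A_3(X))\rangle\lesssim n^{3/4}\|\kappa_4\|_F+n^{3/2}.
\]
So $\|\kappa_4\|_F\lesssim n^{3/4}$, and likewise for $\kappa_4'$. Now
\[
\langle\kappa_4,X'^{\otimes4}\rangle=\langle\kappa_4,\ \mc A_4(X')+6\mc A_2(X')\otimes\Gamma+4X'\otimes\kappa_3'+\kappa_4'+3\Gamma\otimes\Gamma\rangle,
\]
and each term has $L^2$ norm $\lesssim n^{3/2}$. For the first two, use Step 1; the matrix $\kappa_4(\Gamma)$ has Frobenius norm $\lesssim n^{5/4}$ and operator norm $\lesssim n$. For the next two, use the Cauchy--Schwarz inequality. For the last, $\langle\kappa_4,\Gamma\otimes\Gamma\rangle=\|\langle\Gamma,\mc A_2(X)\rangle\|_2^2-2\tr((\Gamma\Cov X)^2)$, and Step 1 applies again. This proves \eqref{eq:cum}.

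\textbf{Step 3: Replacing codewords by Gaussians.} Let $G_i$ be independent centered Gaussian vectors with the covariances of the $\tilde X_i$. A \emph{hybrid} is a tuple $U$ with $U_i=t_i\tilde X_i+(1-t_i^2)^{1/2}G_i$ and $t_i\in[0,1]$. Write $W^{\rm cr}(U)$ for the cross term formed from $U$. We claim that, for every hybrid and every bounded $f$ with bounded derivatives of each order,
\begin{equation}\label{eq:lind}
\big|\E f(W^{\rm cr}(U))-\E f(W^{\rm cr}(G))\big|\le\frac L{\sqrt n}\Big(1+\sum_{k=3}^7\sum_{S_1,\dots,S_k}(\omega z)^L\sup_{U'}\big\|\partial_{S_1}\cdots\partial_{S_k}f(W^{\rm cr}(U'))\big\|_2\Big).
\end{equation}
Here $U'$ ranges over hybrids, and $z$ is the largest $z_i$ with $i\in S_1\cup\dots\cup S_k$.

Let $N=n^\alpha$, for a small constant $\alpha\le1/100$, and let $m=\lceil N^5\rceil$. Convolve $f$ with a Schwartz kernel at scale $1/N$ whose Fourier transform is compactly supported and equals $1$ near the origin. This changes $f$ and its first seven derivatives by $O(1/n)$. So we may assume Bernstein's bound $\|\nabla^kf\|_F\le(LN)^k$ for all $k$.

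Vary one parameter $t=t_i$ and condition on the other $U_j$. Then $W^{\rm cr}=w+t\xi+(1-t^2)^{1/2}\xi'$, where $w$ is fixed, $\xi_S=\langle\tilde X_i,\theta_S\rangle$, and $\xi'_S=\langle G_i,\theta_S\rangle$. Here $\theta_S=n^{-1/2}\ms A_SU_{S\setminus\{i\}}$ for $S\ni i$, and $\theta_S=0$ otherwise. By (R2), polarization, and \eqref{eq:cum}, the $(S_1,\dots,S_k)$ entry of the conditional cumulant $\kappa_k(\xi)$ has $L^2$ norm at most
\begin{equation}\label{eq:entry}
(\omega zk)^{Lk}\,n^{-\max\{1/2,\,(k-2)/8\}}\qquad(k\ge3).
\end{equation}

We use the cumulant expansion of \cite{barbour}. For a polynomial $h$, the definition of cumulants gives
\[
\E[\xi\,h(\xi)]=\sum_{k\ge2}\frac{\kappa_k(\xi)\big(\E\nabla^{k-1}h(\xi)\big)}{(k-1)!}.
\]
Apply this to the degree-$m$ Taylor polynomial of $\nabla f$ in the variable $\xi$. The term $k=2$ cancels against Gaussian integration by parts in $\xi'$. Conditionally, we obtain
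\[
\frac d{dt}\E f(W^{\rm cr})=\sum_{k=3}^{m+1}\frac{t^{k-1}}{(k-1)!}\big\langle\kappa_k(\xi),\E\nabla^kf(W^{\rm cr})\big\rangle+R,
\]
where Taylor's theorem gives
\[
|R|\le(LN)^{m+2}\Big(\frac{\E|\xi|^{m+2}}{(m+1)!}+\sum_{k=2}^{m+1}\|\kappa_k(\xi)\|_F\frac{\E|\xi|^{m+2-k}}{(m+2-k)!}\Big).
\]
We use this formula only when all $|\theta_S|\le\log^3n$. The complementary event has probability at most $1/n$, and $f$ is bounded.

By \eqref{eq:entry} and the Cauchy--Schwarz inequality, the terms with $k\le7$ give the sum in \eqref{eq:lind}. For small $\alpha$, the $k$th term with $k\ge8$ has mean at most $n^{k/32-(k-2)/8}$ in absolute value, and these sum to $O(n^{-1/2})$. In $R$, we have $\E|\xi|^j/j!\le(L\log^5n/\sqrt j)^j$. Treat $k\le m/2$ with this bound and $k>m/2$ with \eqref{eq:entry}. The mean of $|R|$ is then at most
\[
(N\log^6n)^{m+2}\big(m^{-m/4}+n^{-m/25}\big)\le1/n .
\]
Integrating over each $t_i$ in turn proves \eqref{eq:lind}.

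\textbf{Step 4: Gaussian quadratic forms.} Let $F_S=\langle v_S,g\rangle+g^T\ms R_Sg-\tr\ms R_S$, where $g$ is a standard Gaussian vector and the $\ms R_S$ are symmetric with $\|\ms R_S\|\le r\le1$. The matrix $\ms M_{S,S'}=\langle v_S+2\ms R_Sg,\,v_{S'}+\ms R_{S'}g\rangle$ has mean $\Cov F$, and its entries have variance at most $Lr^2\tr\Cov F$. So, if $\|\ms V\|\le L$,
\[
\Delta:=\big(\E\|\ms M-\ms V\|_F^2\big)^{1/2}\le L\big(r+\|\Cov F-\ms V\|\big).
\]
We use two bounds from Nourdin \emph{et al.}~\cite{npy}. First, Gaussian interpolation gives $|\E f(F)-\E f(G_{\ms V})|\le\frac12\Delta\sup\|\nabla^2f\|_F$ \cite[Sec.~1.2]{npy}; this extends to singular $\ms V$ by continuity. Second, for invertible $\ms V$, the probabilities of a convex set under $F$ and $G_{\ms V}$ differ by at most $L(1+\|\ms V^{-1}\|^{3/2})\Delta$, where $L$ depends only on the number of coordinates \cite[Th.~1.2]{npy}.

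If only the $\mc C\times\mc C$ block of $\ms V$ is known to be at least $c\I$, we still have
\begin{equation}\label{eq:npy}
|\PP[F+\zeta\le a]-\Psi(\ms V,a)|\le L\Delta .
\end{equation}
To see this, cut the Fourier transform of the density of $(\zeta_S)_{S\notin\mc C}$ into smooth dyadic pieces, and multiply the $j$th piece by $e^{4^{-j}|u|^2/2}$. This writes the density as $\sum_{j\ge0}\nu_j*\mc N(0,4^{-j}\I)$, where $\int|\nu_j|$ decays faster than any power of $2^{-j}$. Adding the $j$th Gaussian to both $F$ and $G_{\ms V}$ leaves $\Delta$ unchanged and makes the target covariance at least $c4^{-j}\I$. Summing the convex-set bound over $j$ gives \eqref{eq:npy}.

\textbf{Step 5: Conclusion.} Let $h(w)=\Psi(\ms V^Z,a+w)$. Given the $X_i$, the covariance of $W^Z$ depends on them through $\frac1n\langle\ms A_SX_S,\ms A_{S'}X_{S'}\rangle$. By the hypotheses and $\E|\langle\tilde X_i,\ms J\tilde X_j\rangle|\le L\omega^2\sqrt n\,\|\ms J\|$ for $i\ne j$, it is within $L\omega^2/\sqrt n$ of $\ms V^Z$ in mean. Independence and subgaussianity also give $\E|W^{\rm cr}(X)-W^{\rm cr}(\tilde X)|\le L\omega^2/\sqrt n$. So \eqref{eq:npy} yields
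\[
\PP[\zeta-W\le a]=\E h(W^{\rm cr}(\tilde X))+O(\omega^2/\sqrt n).
\]
Since $\|\Cov\tilde X_i-\Sigma_i\|_F\le\omega$, Step 4 lets us replace $W^{\rm cr}(G)$ by $G_{\ms V^{\rm cr}}$ in smooth test functions, at a cost $\omega^L/\sqrt n$. Also $\E h(G_{\ms V^{\rm cr}})=\Psi(\ms V,a)$, where $\ms V=\ms V(\Sigma)$.

Apply \eqref{eq:lind} first to $\partial_Sh$, bounding all derivatives by constants. This gives $\E\partial_Sh(W^{\rm cr}(U))\le\partial_S\Psi(\ms V,a)+n^{-1/3}$ for every hybrid. Then apply it to $h$. In each term, use \eqref{eq:der} for a set $S_j$ that contains the transmitter with the largest $z_i$. We obtain
\[
|\PP[\zeta-W\le a]-\Psi(\ms V,a)|\le\frac{\omega^L}{\sqrt n}\Big(1+\sum_S\max_{i\in S}z_i^L\sqrt{\partial_S\Psi(\ms V,a)}\Big).
\]
By the arithmetic--geometric mean inequality, this is at most $\sum_S\gamma_S\partial_S\Psi(\ms V,a)+\omega^L/\sqrt n$, for a larger $L$. Since $|\gamma|^2=o(n^{-1/2})$, Taylor's theorem completes the proof.

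\section{Proof of Lemma~\ref{lem:imp}}\label{app:imp}
Distances between matrices are in the Frobenius norm. All profiles below have bounded operator norm.

\textbf{Step 1: Rounding.} Let $\Sigma$ be full and $B\subseteq[K]$. Let $\ms J$ be the function $x\mapsto\min\{1,\sqrt{P_B/x}\}$ applied to $\Sigma_B$. The matrices $\ms J\Sigma_i\ms J$, $i\in B$, have traces at most $nP_i$ and sum at most $P_B\I$. Share the remainder $P_B\I-\ms J\Sigma_B\ms J$ among them in proportion to their trace deficits. The result is a full profile in which the matrices indexed by $B$ sum to $P_B\I$. Each has moved by at most $L\|\Sigma_B-P_B\I\|_F$.

\textbf{Step 2: The basic move.} Let $\Sigma$ be full with $D_S\le\sigma_S+o(n)$ for all $S$. Let $T\ne[K]$ be empty or in $\mc C$, with $\Sigma_T=P_T\I$, and let $0<t=O(n^{1/3})$. We move the matrices outside $T$ by $O(t)$, keeping the profile full, so that for every $S\not\subseteq T$:
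\begin{itemize}
\item if $S\in\mc C$, then $\pi_S$ drops by $t$ or to zero;
\item if $S\notin\mc C$, then $D_S$ drops by $t\sqrt n$ or ends at most $\sigma_S-\delta n/4$.
\end{itemize}

List the members of $\mc C$ that strictly contain $T$ in order of increasing initial $\pi_S$. Suppose that the first $j-1$ have been treated by a move of size $O(t)$. The first $j$ now have $\pi_S\le u$, where $u$ is the initial value of the $j$th plus $L_1t$. Together with $T$, these sets form a chain. Rounding the differences of consecutive members gives a profile at distance $O(u)$ on which all $j$ deficits vanish. Move toward it with weight $\beta=\min\{1,2(L_1+1)t/u\}$. This is a move of size $O(t)$. By convexity, it multiplies the $j$ deficits by at most $1-\beta$, which treats the $j$th set.

Next, let $\Sigma^{\rm w}$ agree with $\Sigma$ on $T$ and be white elsewhere. Its deficit vanishes for $S\supseteq T$. For $S\notin\mc C$ with $S\not\subseteq T$, it has $D_S\le\sigma_S-\delta n/2$. This follows from the definition of $\mc C$ if $S\supseteq T$, and from \eqref{eq:ext} otherwise. Move toward $\Sigma^{\rm w}$ with weight $\beta=L_2t/\sqrt n$. No deficit on $\mc C$ increases. For the other sets $S\not\subseteq T$, convexity bounds the new deficit by $\max\{D_S-\beta\delta n/4,\ \sigma_S-\delta n/4\}$. For large $L_2$, this also outweighs the change $O(t\sqrt n)$ caused by the earlier moves.

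\textbf{Step 3: Constructing $\Sigma'$.} The quantities $\rho_i$ refer to the original profile. Put $t_S=\rho(S)+\omega$. First add $(P_i-\tr\Sigma_i/n)\I$ to each $\Sigma_i$. For every $S\ni i$, this move is at most $|\tr(\Sigma_S-P_S\I)|/\sqrt n\le L\pi_S$, so it is $O(\rho_i)$.

Let $r_1<r_2<\cdots$ be the distinct values of the $\rho_i$; they are at most $n^{1/3}$. Put $T_0=\emptyset$ and $T_l=\{i:\rho_i\le r_l\}$. Then $T_l$ is the largest member of $\mc C$ with $\pi_S\le r_l$, and the last $T_l$ is $[K]$. For $l=1,2,\dots$, apply the basic move with $T=T_{l-1}$ and $t=\Lambda_l(r_l+\omega)$. The matrices in $T_l$ have so far moved by $O(r_l+\omega)$, and we choose the constant $\Lambda_l$ large enough to outweigh this. The move makes $\Sigma_{T_l}=P_{T_l}\I$, and later moves leave $T_l$ alone. Throughout, each $D_S$ changes by $O(n^{5/6})$, so Step 2 remains applicable.

The result is an admissible $\Sigma'\in\mc D_n$ with $\|\Sigma_i'-\Sigma_i\|_F\le L(\rho_i+\omega)$ and
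\[
\pi'_S\le(\pi_S-4t_S)^+\quad(S\in\mc C),\qquad D'_S\le\max\{D_S-4t_S\sqrt n,\ \sigma_S-\delta n/4\}\quad(S\notin\mc C).
\]

\textbf{Step 4: Comparing the probabilities.} The right-hand threshold in the lemma exceeds the left-hand one by $u_S/\sqrt n$, where
\[
u_S=D_S-D'_S-\omega(\ell_S+\ell'_S)-\tfrac14\rho(S)^2 .
\]
We check that we may assume $u_S\ge t_S^2/8-\omega^2$.
\begin{itemize}
\item If $S\in\mc C$ and $\pi_S\ge4t_S$, then $D_S-D'_S\ge4t_S\pi_S$, which suffices.
\item If $S\in\mc C$ and $\pi_S<4t_S$, then $\pi'_S=0$. As $\rho(S)\le\pi_S$, we get $u_S\ge\rho(S)^2/4-\omega^2/2$, which suffices.
\item If $S\notin\mc C$, either $D_S-D'_S\ge4t_S\sqrt n$, which suffices, or the right-hand threshold is at least $c\sqrt n$. In the latter case we may raise it as needed, at a cost $e^{-cn}$.
\end{itemize}

Interpolate the covariance and the thresholds linearly between the two sides. By the heat equation, the derivative of $\Psi$ along this path is
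\[
\frac1{\sqrt n}\sum_Su_S\,\partial_S\Psi+\frac12\sum_{S,S'}(\ms V'-\ms V)_{S,S'}\,\partial_S\partial_{S'}\Psi .
\]
We have $|(\ms V'-\ms V)_{S,S'}|\le L\max\{t_S,t_{S'}\}/\sqrt n$. Apply \eqref{eq:der} for whichever of the two sets has the larger $t$. The derivative is then at least
\[
\frac1{\sqrt n}\sum_S\Big(\big(t_S^2/8-\omega^2\big)\partial_S\Psi-Lt_S\sqrt{\partial_S\Psi}\Big)\ge-\frac{L\omega^2}{\sqrt n},
\]
by completing the square. Integrating along the path proves the lemma.

\end{document}
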